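\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{teoA}{Theorem A}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\e{\varepsilon}
\renewcommand\O{\Omega}
\newcommand\ov\overline
\newcommand\wh\widehat
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title[The mean field equation in a disk with a small hole]{Resonant values and exact number of solutions for the mean field equation in a disk with a small hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O_\e=B(0,1)\setminus\ov{B(P,\e)}\subset\R^2$, where $P\ne0$ is close to the origin and $\e$ is small. We prove that the mean field equation $-\Delta u=\rho e^u/\int e^u$ in $\O_\e$, with zero boundary values, has a solution if and only if $\rho\notin8\pi\N$. Hence none of the values excluded in the existence theorem of Chen and Lin for multiply connected domains can be recovered, and a single domain shows this for all of them. Given $\rho_*>8\pi$, and for $|P|$ and $\e$ small enough, we also prove that the solution is unique for every non-resonant $\rho\ge\rho_*$. Both results come from expansions near the two boundary circles which are uniform in $\rho$.
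\end{abstract}
\maketitle

\section{Introduction and main results}

Let $D\subset\R^2$ be a smooth bounded domain and $\rho>0$. The \emph{mean field equation} in $D$ is
\begin{equation}\label{MF}
\begin{cases}
-\Delta u=\rho\,\dfrac{e^u}{\int_De^u}&\text{in }D,\\[2mm]
u=0&\text{on }\partial D.
\end{cases}
\end{equation}
Weak solutions are smooth in $\ov D$. Problem \eqref{MF} describes the equilibrium states in Onsager's statistical theory of point vortices \cite{CLMP}. Setting $\lambda=\rho/\int_De^u$ turns it into the Liouville--Gelfand equation $-\Delta u=\lambda e^u$. Solutions can blow up only at the \emph{resonant values} $\rho\in8\pi\N=\{8\pi,16\pi,\dots\}$, see \cite{BM,LS,NS1}.

For $\rho<8\pi$ there is exactly one solution. Uniqueness is due to Suzuki \cite{S} for simply connected domains and to Bartolucci and Lin \cite{BL} in general. For larger $\rho$ the topology matters. A disk carries no solution when $\rho\ge8\pi$. In a domain with a hole, Ding, Jost, Li and Wang \cite{DJLW} found one for $8\pi<\rho<16\pi$, and the degree formula of Chen and Lin gives the following.

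\begin{teoA}[\cite{CL}]
If $D$ is not simply connected, then \eqref{MF} has a solution for every $\rho\notin8\pi\N$.
\end{teoA}

This leaves the question of the excluded values. The first one is understood: \cite{CCL,BL} give a criterion for solvability at $8\pi$, and it fails in some multiply connected domains. The criterion rests on the uniqueness and the minimizing property of solutions for $\rho\le8\pi$, and neither is available at $8\pi m$ with $m\ge2$.

The results known to us for these higher values go in the direction of existence. An annulus has a radial solution for every $\rho$ \cite{CLMP,NS2}. Sufficient conditions for the equation with a weight are given in \cite{ABL}. For the related Trudinger--Moser functional, critical points exist on non-contractible domains at all levels, the resonant ones included \cite{MMT}. The work closest to ours is by Ahmedou and Pistoia \cite{AP}. For fixed $\rho>8\pi$ they construct a solution in a domain with a small hole, and for $\rho\in8\pi\N$ they need the domain to have a rotational symmetry about the center of the hole. Non-existence at resonant values is known for equations with singular sources on certain flat tori \cite{LW,ZCL}. To our knowledge, it has remained open whether \eqref{MF} can fail to be solvable in a multiply connected domain at even one value $8\pi m$ with $m\ge2$.

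We answer this question in the domains
\[
\O_\e=B(0,1)\setminus\ov{B(P,\e)}.
\]

\begin{teo}\label{T1}
There is $p_0>0$ with the following property. If $0<|P|\le p_0$, then there is $\e_0(P)>0$ such that, for $0<\e\le\e_0(P)$ and every $\rho>0$,
\[
\text{problem \eqref{MF} has a solution in $\O_\e$}\quad\Longleftrightarrow\quad\rho\notin8\pi\N .
\]
\end{teo}

The bound $\e_0$ does not depend on $\rho$. Thus Theorem A is optimal, and the symmetry assumption in \cite{AP} cannot simply be dropped.

Next we count the solutions. For $\rho>8\pi$, the uniqueness results we know are local: they concern solutions blowing up at given points \cite{BJLY}. The following one makes no assumption on the solutions and holds on a half-line of parameters.

\begin{teo}\label{T2}
Let $\rho_*>8\pi$. There are $p_*,K_*,c>0$, depending only on $\rho_*$, such that if $0<|P|\le p_*$, $0<\e\le|P|^{K_*}$ and $\rho\ge\rho_*$, then
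\[
\sharp\big\{\text{solutions of \eqref{MF} in }\O_\e\big\}=
\begin{cases}
1&\text{if }\rho\notin8\pi\N,\\
0&\text{if }\rho\in8\pi\N.
\end{cases}
\]
Moreover, every solution satisfies
\begin{equation}\label{main}
\boxed{\ \frac{\rho}{\int_{\O_\e}e^u}\le\e^{c\rho}\,\Big|\sin\frac\rho8\Big|.\ }
\end{equation}
\end{teo}

Uniqueness and \eqref{main} immediately give the following.

\begin{cor}
Under the assumptions of Theorem \ref{T2}, the solution $u_\rho$ is symmetric about the line through $0$ and $P$. If $8\pi m>\rho_*$, then $\max u_\rho\to+\infty$ as $\rho\to8\pi m$ from either side.
\end{cor}

\begin{rem}
Both theorems fail for $P=0$. The annulus has a radial solution for every $\rho$, and it also has non-radial ones \cite{Lin,NS2}, whose rotations form continua. We also point out that uniqueness for $8\pi<\rho<\rho_*$ is not proved here.
\end{rem}

\begin{rem}
The small-hole setting comes from the study of the Robin function $\mathcal R$ of $\O\setminus B(P,\e)$ by Gladiali, Grossi, Luo and Yan \cite{GGLY}. They write $\nabla\mathcal R$ as the difference of two boundary integrals. On $\partial\O$ they compare the Green function with that of $\O$, on $\partial B(P,\e)$ with that of the exterior of the ball, and they control the errors uniformly by the maximum principle. Weighing the two contributions gives the exact number of critical points near the hole when $\nabla\mathcal R_\O(P)\ne0$.

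Our analysis of a solution $u$ resembles this scheme. Near each boundary circle, $u$ is a multiple of the corresponding model Green function plus a remainder (Proposition \ref{collar}). This lets us evaluate two boundary integrals $I_1$ and $I_2$. Near $\rho=8\pi m$ the outer one is modeled on
\[
\frac1{2\pi i}\oint_{|\zeta|=1}\frac{d\zeta}{\zeta^{m+1}(1+a\zeta)^2}=(m+1)(-a)^m,\qquad a\approx|P|,
\]
and the inner one is much smaller. For $m=1$ the right-hand side is a multiple of $|\nabla\mathcal R_{B(0,1)}(a)|$, so it is the quantity that appears in \cite{GGLY}. A resonant solution would require the two integrals to balance.

Two further ingredients are needed. The balance law comes from the unitary monodromy of the linear equation in Liouville's representation, a classical tool which is also central in \cite{LW,ZCL}. Uniformity in $\rho$ comes from the observation that the real part of the coefficient of that equation is bounded below on the boundary. No blow-up analysis is used.
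\end{rem}

Section \ref{s2} contains the uniform estimates near the boundary. In Section \ref{s3} we estimate the boundary integrals and prove \eqref{main}. Section \ref{s4} treats resonant $\rho$ and proves Theorem \ref{T1}, and Section \ref{s5} proves uniqueness. The identities for the Liouville equation that we use are derived in the Appendix.

\section{Uniform estimates near the boundary}\label{s2}

We may assume that $\rho_*\le16\pi$ and that $P$ lies on the positive real axis. Set
\[
\mu=\frac\rho{8\pi},\qquad \eta=\frac13\Big(\frac{\rho_*}{8\pi}-1\Big)\in\Big(0,\frac13\Big],\qquad\text{so that }\mu\ge1+3\eta .
\]
The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $\rho_*$.

There are $a,r\in(0,1)$ such that $\Phi(z)=\frac{z+a}{1+az}$ maps $\{r<|z|<1\}$ onto $\O_\e$. They satisfy
\[
P=\frac{a(1-r^2)}{1-a^2r^2},\qquad \e=\frac{r(1-a^2)}{1-a^2r^2}.
\]
Hence $P\le a\le P+\e$, and $r\le2\e$ if $a\le\frac12$. Put
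\[
L=\ln\frac1r,\qquad T=100\ln\frac1a,\qquad \omega=e^{-\eta\mu L/20}.
\]
Throughout we assume that
\begin{equation}\label{ass}
a\le a_0,\qquad L\ge KT,
\end{equation}
with $a_0$ small and $K$ large, both depending only on $\rho_*$. The constants $C$ do not depend on $a_0$ or $K$. The hypotheses of Theorem \ref{T2} imply \eqref{ass} if $p_*=a_0/2$ and $K_*=100K+1$. We take $K$ so large that, for each of the finitely many constants $C$ met below,
\begin{equation}\label{abs}
Ce^{C\alpha T-\eta\alpha L/5}\le\omega\quad\text{for all }\alpha\ge\frac\mu2,\qquad C(\mu L)^2e^{C\mu T}\le\omega^{-1/20}.
\end{equation}

Let $u$ be a solution and $\lambda=\rho/\int e^u$. On the strip $\Sigma=\{w=t+i\theta:-L\le t\le0\}$ define
\[
g(w)=e^{-u(\Phi(e^w))/2}\,|1+ae^w|^2e^{-t},\qquad \kappa=(1-a^2)\sqrt{\lambda/8}.
\]
Then $g$ is $2\pi$-periodic in $\theta$ and
\begin{equation}\label{eqg}
\Delta\ln g=\frac{4\kappa^2}{g^2}\ \text{ in }\Sigma,\qquad g=\gamma_1\ \text{ on }t=0,\qquad g=r^{-1}\gamma_2\ \text{ on }t=-L,
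\end{equation}
where $\gamma_j(\theta)=|1+a_je^{i\theta}|^2$, $a_1=a$ and $a_2=ar$. We call $\{t=0\}$ side $1$ and $\{t=-L\}$ side $2$. Let $h_j(\theta)$ be the outer normal derivative of $\ln g$ on side $j$, and let $\nu_j$ be its mean. Since $\lambda e^u\,dx=2\Delta\ln g\,dt\,d\theta$, we have
\begin{equation}\label{mass}
\nu_1+\nu_2=2\mu .
\end{equation}
By Lemma \ref{A1}, the function $V=g_{ww}/g$ is holomorphic and periodic, and $g=|Y|^2$ for a $\mathbb C^2$-valued solution of $Y''=VY$. Let $V_0$ be the mean of $V$ in $\theta$, which does not depend on $t$, and let $d=\min\{-t,L+t\}$.

\begin{lem}\label{LV}
We have $\Re V\ge-Ca$ in $\Sigma$ and $\Re V_0>0$. The number $\alpha=2\sqrt{\Re V_0}$ satisfies $\alpha\ge\mu-Ca$, and
\begin{equation}\label{Vest}
\Big|V-\frac{\alpha^2}4\Big|\le\frac{5\alpha^2}{e^d-1}.
\end{equation}
\end{lem}

\begin{proof}
We have $4g_{ww}=g_{tt}-g_{\theta\theta}-2ig_{t\theta}$, and \eqref{eqg} gives $g\Delta g=|\nabla g|^2+4\kappa^2$. So on side $j$
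\begin{equation}\label{Vb}
\Re V=\frac{h_j^2}4+\frac{\kappa^2}{g^2}+\frac{\gamma_j'^2}{4\gamma_j^2}-\frac{\gamma_j''}{2\gamma_j},\qquad
\Im V=\frac{(-1)^j}2\Big(h_j'+h_j\frac{\gamma_j'}{\gamma_j}\Big).
\end{equation}
Thus $\Re V\ge h_j^2/4-Ca$ on side $j$, and $\Re V\ge-Ca$ in $\Sigma$ by the maximum principle. Taking means, we see that the mean of $h_j^2$ is at most $4\Re V_0+Ca$. By \eqref{mass} this gives $4\Re V_0\ge\mu^2-Ca$, hence $\alpha\ge\mu-Ca$. The second formula in \eqref{Vb} with $j=2$ gives $|\Im V_0|\le Car\alpha\le\alpha^2/(e^d-1)$.

Write $V=\sum_kV_ke^{kw}$. On each side, $\Re V+Ca$ is nonnegative with mean at most $\alpha^2/2$, so its Fourier coefficients are bounded by $\alpha^2/2$. For $k\ge1$ this means
\[
|V_k+\ov{V_{-k}}|\le\alpha^2,\qquad |r^kV_k+r^{-k}\ov{V_{-k}}|\le\alpha^2 .
\]
Hence $|V_k|\le2\alpha^2$ and $|V_{-k}|\le2\alpha^2r^k$. Summing over $k$ yields \eqref{Vest}.
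\end{proof}

For $a_0$ small we have $\alpha\ge\max\{1+2\eta,\mu/2\}$. Set $\beta=\frac\alpha{2(1+\eta)}$. Then
\begin{equation}\label{beta}
\beta\ge\frac{3\alpha}8,\qquad\beta-\frac12\ge\frac{\eta\alpha}5 .
\end{equation}
By \eqref{Vest} there is $d_0\ge1$, depending only on $\eta$, such that $\Re V\ge\beta^2$ when $d\ge d_0$. Decreasing $a_0$, we also have $\Re V\ge-d_0^{-2}$ everywhere and $T\ge d_0+2$.

\begin{lem}\label{Lv}
Parametrize a segment $\{\theta=\mathrm{const}\}$ of $\Sigma$ by the distance $s\in[0,L]$ from one of its ends. Let $v''=Vv$, $v(0)=0$, $v'(0)=1$. Then $v\ne0$ on $(0,L]$, and:
\begin{itemize}
\item[(i)] $|v(s_1)|\le4e^{-\beta\ell}|v(s_2)|$ for $s_1\le s_2$, where $\ell$ is the length of $[s_1,s_2]\cap[d_0,L-d_0]$;
\item[(ii)] $|v(L)|\ge\frac18e^{\beta(L-2d_0)}$;
\item[(iii)] $|v'|\le C\alpha|v|$ on $[2,L-1]$, and $|v(L)|\le e^{C\alpha T}|v(L-T)|$.
\end{itemize}
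\end{lem}

\begin{proof}
As long as $v\ne0$, the function $q=\Re(v'/v)=(\ln|v|)'$ satisfies $q'\ge\Re V-q^2$. We compare it with solutions of Riccati equations on three intervals.

On $(0,d_0]$ we get $q\ge d_0^{-1}\cot(s/d_0)>0$ and $|v(d_0)|\ge d_0\sin1\ge\frac12$. On $[d_0,L-d_0]$ we get $q\ge0$ and $|v(s_2)|\ge|v(s_1)|\cosh\beta(s_2-s_1)$. On $[L-d_0,L]$ we get $q\ge-d_0^{-1}\tan\big((s-L+d_0)/d_0\big)$, so $|v|$ loses at most the factor $\cos1>\frac12$. Thus $v$ does not vanish, and (i) and (ii) follow.

Let $2\le s\le L-1$. On $[s-1/\alpha,s]$ we have $|v|\le4|v(s)|$ and $|V|\le C\alpha^2$, so Taylor's formula gives $|v'(s)|\le C\alpha|v(s)|$. Finally, on $[L-T,L)$ we have $|V|\le b^2$ with the increasing function $b(s)=C\alpha(1+(L-s)^{-1/2})$. Then $E=|v|+|v'|/b$ satisfies $E'\le bE$ a.e. Since $\int_{L-T}^Lb\le C\alpha T$, this proves (iii).
\end{proof}

Let $U=Y/\sqrt g$ and $J(y_1,y_2)=(-\ov{y_2},\ov{y_1})$. Then $U,JU$ is an orthonormal basis of $\mathbb C^2$. Define $\tau=\tau(\theta)$ and $\sigma=\sigma(\theta)$ by
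\begin{equation}\label{ts}
U(-L+i\theta)=\tau\,U(i\theta)+\sigma\,JU(i\theta),\qquad|\tau|^2+|\sigma|^2=1 .
\end{equation}
Fix $\theta$ and $j$. We regard functions on the segment at height $\theta$ as functions of the distance $s$ from side $j$. Let $v$ and $v_*$ be the solutions of Lemma \ref{Lv} that start from side $j$ and from the opposite side. Put $\tau_1=\tau$, $\tau_2=\ov\tau$ and
\[
\chi(s)=\sqrt{\frac{g(L)}{g(0)}}\;\frac{v(s)\,v_*(L)}{v(L)\,v_*(L-s)} .
\]

\begin{lem}\label{Lg}
For $j=1$ we have
\begin{equation}\label{sig}
\sigma=-\frac{\kappa\,v(L)}{\sqrt{g(0)g(L)}},\qquad\text{and}\qquad\kappa\le\omega|\sigma|\le\omega .
\end{equation}
For $j=1,2$ and $0\le s<L$,
\begin{equation}\label{rep}
g(s)=g(0)\Big|\frac{v_*(L-s)}{v_*(L)}\Big|^2\big(1+2\Re(\tau_j\chi)+|\chi|^2\big).
\end{equation}
For $0\le s\le T$,
\begin{equation}\label{gb}
|\chi|\le\omega,\qquad e^{-C\alpha T}\le\frac{g(s)}{g(0)}\le C,\qquad\frac{g(T)}{g(0)}\le Ce^{-2\beta(T-d_0)},\qquad\frac{T\kappa^2}{g^2}\le\omega .
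\end{equation}
\end{lem}

\begin{proof}
By \eqref{Yp}, the component of $Y$ along $JU(i\theta)$ vanishes at $w=i\theta$ and has $w$-derivative $\kappa/\sqrt{g(i\theta)}$ there. So it equals $-\kappa v/\sqrt{g(i\theta)}$, which gives the formula for $\sigma$. Since $g(0)g(L)\le Ce^L$, Lemma \ref{Lv}(ii) and \eqref{beta} give
\begin{equation}\label{kap}
\kappa\le\kappa/|\sigma|\le Ce^{\alpha d_0-\eta\alpha L/5}\le\omega .
\end{equation}

A solution of $Y''=VY$ on the segment is determined by its two end values, because $v(L)\ne0$. Hence
\[
Y(s)=Y(0)\frac{v_*(L-s)}{v_*(L)}+Y(L)\frac{v(s)}{v(L)},
\]
and \eqref{rep} follows.

For $s\le T$, Lemma \ref{Lv} gives $|v(s)/v(L)|\le4e^{-\beta(L-T-2d_0)}$ and $e^{-C\alpha T}\le|v_*(L-s)/v_*(L)|\le4$. It also gives $|v_*(L-T)/v_*(L)|\le4e^{-\beta(T-d_0)}$. Since $g(L)/g(0)\le Ce^L$, we obtain $|\chi|\le Ce^{C\alpha T-\eta\alpha L/5}\le\omega$. The other bounds in \eqref{gb} now follow from \eqref{rep}, \eqref{kap} and \eqref{abs}.
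\end{proof}

The next expansion is the basic result of this section.

\begin{prop}\label{collar}
For $j=1,2$ there is a function $\psi_j$, holomorphic in $e^{-T}<|\zeta|<e^T$ and purely imaginary on $|\zeta|=1$, such that
\begin{equation}\label{hexp}
\boxed{\ h_j(\theta)=\nu_j+\frac{d}{d\theta}\Im\Big[2\ln(1+a_je^{i\theta})+\psi_j(e^{i\theta})\Big]+O(\omega)\ }
\end{equation}
and
\begin{equation}\label{psi}
|\psi_j|+|\zeta\psi_j'|\le C\mu Te^{-T}|\zeta|\quad\text{for }1\le|\zeta|\le e^{T/2}.
\end{equation}
Moreover,
\begin{equation}\label{nu}
\frac\mu2\le\alpha\le2\mu,\qquad\frac\alpha2\le\nu_j\le2\mu,\qquad|h_j-\nu_j|\le Ca\mu .
\end{equation}
\end{prop}

\begin{proof}
In the collar $0\le s\le T$ of side $j$ put $\zeta=e^{-s+i\theta}$. Let $E$ be the periodic solution of $\Delta E=4\kappa^2/g^2$ that vanishes at $s=0$ and $s=T$. By \eqref{gb} and the maximum principle, $|E|\le2\omega s(T-s)/T$. Hence $|\partial_sE|\le2\omega$ at $s=0$.

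The function
\[
F=\ln g-(j-1)L-\ln|1+a_j\zeta|^2-E
\]
is harmonic and vanishes at $s=0$. At $s=T$, \eqref{gb} gives $-C\alpha T\le F\le C-2\beta(T-d_0)$. Its Fourier expansion is therefore
\[
F=-\nu_j's+\Re\psi_j(\zeta),\qquad\psi_j(\zeta)=\sum_{k\ge1}\big(c_k\zeta^k-\ov{c_k}\zeta^{-k}\big),
\]
with $|c_k|\le C\alpha Te^{-kT}$ and $\nu_j'\ge2\beta(1-d_0/T)-C/T\ge\frac35\alpha$. The last inequality holds because $T$ is large.

Apply $-\partial_s$ at $s=0$ and use the Cauchy--Riemann equations. This gives \eqref{hexp} with $\nu_j'$ in place of $\nu_j$, and taking means shows that $\nu_j=\nu_j'+O(\omega)$. In particular $\nu_j\ge\alpha/2$, so \eqref{mass} gives $\alpha\le2\mu$ and $\nu_j\le2\mu$. The bound on $c_k$ now gives \eqref{psi}. The last inequality in \eqref{nu} follows because $Te^{-T}+\omega\le a$.
\end{proof}

\begin{rem}
In terms of $u$, the leading term in the outer collar is $2(\nu_1+1)s=4\pi(\nu_1+1)G_{B(0,1)}(x,a)$. In the inner collar it is $2(\nu_2-1)\ln(|z|/r)$, a multiple of the Green function of the exterior of the hole. These are the two models compared in \cite{GGLY}.
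\end{rem}

\section{Estimates on the boundary integrals}\label{s3}

Fix a height $\theta_0$ and set
\begin{equation}\label{fI}
f_j(\theta)=\frac1{\gamma_j(\theta)}\exp\Big(-i\int_{\theta_0}^\theta h_j\Big),\qquad I_j=\int_{\theta_0}^{\theta_0+2\pi}f_j\,d\theta .
\end{equation}
All the estimates below are uniform in $\theta_0$.

\subsection{Estimate of $I_1$ and $I_2$}

\begin{lem}\label{LI}
If $\operatorname{dist}(\nu_j,\mathbb Z)\le C\omega$ for $j=1,2$, then $|I_1|-|I_2|\ge2a^{6\mu}$.
\end{lem}

\begin{proof}
Let $n_j$ be the integer nearest to $\nu_j$. By \eqref{nu}, $\mu/5\le n_j\le3\mu$. By \eqref{hexp} there is a constant $c_j$ of modulus one such that
\[
f_j=c_j\,\zeta^{-n_j}(1+a_j\zeta)^{-2}e^{-\psi_j(\zeta)}+O(\omega),\qquad\zeta=e^{i\theta},\quad\theta_0\le\theta\le\theta_0+2\pi .
\]
Hence $|I_j|=2\pi|Q_j|+O(\omega)$, where
\[
Q_j=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{e^{-\psi_j(\zeta)}}{\zeta^{n_j+1}(1+a_j\zeta)^2}\,d\zeta .
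\]
We move the contour to $|\zeta|=R:=e^{T/2}=a^{-50}$. For $a_0$ small, \eqref{psi} gives $|\psi_j|+|\zeta\psi_j'|\le n_j/10$ when $1\le|\zeta|\le R$. On $|\zeta|=R$ we have $|1+a_j\zeta|\ge\frac12$. So the new contour contributes at most
\[
4\big(e^{1/10}/R\big)^{n_j}\le4\,(2/R)^{\mu/5}\le4a^{9\mu}.
\]
For $j=2$ no pole is crossed, so $|Q_2|\le4a^{9\mu}$. For $j=1$ we cross the double pole $\zeta=-1/a$. The modulus of its residue is
\[
a^{n_1}\,\big|e^{-\psi_1}\big|\,\big|n_1+1+\zeta\psi_1'\big|\Big|_{\zeta=-1/a}\ge(a/2)^{n_1}\ge a^{6\mu}.
\]
Therefore $|I_1|-|I_2|\ge2\pi(a^{6\mu}-8a^{9\mu})-C\omega\ge2a^{6\mu}$, by \eqref{abs}.
\end{proof}

\subsection{Estimate of the monodromy}
Let $A_j,B_j,A_j^0,B_j^0$ be the numbers of Lemma \ref{A2}. By \eqref{series},
\begin{equation}\label{AB}
A_j^0=1+O(\kappa^2),\qquad|B_1|=\kappa|I_1|+O(\kappa^3),\qquad|B_2|=\kappa r|I_2|+O(\kappa^3).
\end{equation}
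In particular $|B_j|\le C\kappa$. By \eqref{mass},
\begin{equation}\label{Lam}
\Lambda:=e^{-i\pi\nu_1}(A_2-A_1)=e^{-2\pi i\mu}A_2^0-A_1^0 .
\end{equation}

\begin{prop}\label{key}
At every height $\theta_0$,
\begin{equation}\label{keyi}
\boxed{\ |\Lambda|\ge a^{6\mu}\kappa|\sigma|.\ }
\end{equation}
Consequently \eqref{main} holds.
\end{prop}

\begin{proof}
If $|\Lambda|\ge\kappa$ there is nothing to prove, so assume that $|A_2-A_1|<\kappa\le\omega$. The second identity in \eqref{mono} and \eqref{sig} give $|A_2-\ov{A_1}|\le C\kappa/|\sigma|\le C\omega$. Hence $|\Im A_j|\le C\omega$ for $j=1,2$.

Since $A_j=e^{\pm i\pi\nu_j}(1+O(\kappa^2))$, both $\nu_j$ are within $C\omega$ of an integer. Lemma \ref{LI} and \eqref{AB} then give $|B_1|-|B_2|\ge a^{6\mu}\kappa$. The first identity in \eqref{mono} and $|\tau|\le1$ give $|\Lambda|\ge|\sigma|(|B_1|-|B_2|)$. This proves \eqref{keyi}.

By \eqref{AB} and \eqref{Lam}, $|\Lambda|\le2|\sin\pi\mu|+C\kappa^2$. Since $|\sigma|\ge\kappa/\omega$, \eqref{keyi} and \eqref{abs} yield
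\[
2|\sin\pi\mu|\ge\big(a^{6\mu}\omega^{-1}-C\big)\kappa^2\ge32\,\omega^{-1/2}\kappa^2 .
\]
Now $\lambda\le16\kappa^2$ and $\omega^{1/2}=r^{\eta\mu/40}\le\e^{\eta\mu/80}$. So \eqref{main} holds with $c=\eta/(640\pi)$.
\end{proof}

\section{The case $\rho\in8\pi\N$. Proof of Theorem \ref{T1}}\label{s4}

The left-hand side of \eqref{main} is positive. Hence, under \eqref{ass}, there is no solution for resonant $\rho\ge\rho_*$. This is the non-existence part of Theorem \ref{T2}.

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Take $\rho_*=16\pi$ and $p_0=p_*$. If $\e\le|P|^{K_*}$, there is no solution for $\rho=8\pi m$ with $m\ge2$. Theorem A gives a solution for every $\rho\notin8\pi\N$.

The remaining value $\rho=8\pi$ is covered by \cite{BL}, and we recall the argument for completeness. Write $G_D(x,y)=-\frac1{2\pi}\ln|x-y|-H_D(x,y)$ and $\mathcal R_D(x)=H_D(x,x)$. It is proved in \cite{BL} that \eqref{MF} is solvable at $8\pi$ if and only if some minimum point $q$ of $\mathcal R_D$ satisfies
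\[
\mathcal D(q):=\lim_{\delta\to0}\int_{D\setminus B(q,\delta)}\frac{e^{8\pi(\mathcal R_D(q)-H_D(x,q))}-1}{|x-q|^4}\,dx-\int_{\R^2\setminus D}\frac{dx}{|x-q|^4}>0 .
\]
Let $B=B(0,1)$. By the maximum principle, $H_{\O_\e}\ge H_B$ and
\[
H_{\O_\e}(x,y)-H_B(x,y)\le C(P)\frac{G_B(x,P)}{|\ln\e|}\qquad\text{for }x\in\O_\e,\ |y|\le\frac{|P|}2 .
\]
So any minimum points $q_\e$ of $\mathcal R_{\O_\e}$ tend to $0$. Moreover, $H_{\O_\e}(\cdot,q_\e)$ is uniformly bounded and tends to $H_B(\cdot,0)=0$ locally uniformly away from $P$.

Near $0$, the numerator in the first integral is $|F_\e|^2-1$, where $F_\e$ is holomorphic, $F_\e(q_\e)=1$, $F_\e'(q_\e)=0$ and $F_\e\to1$. Its mean on $\partial B(q_\e,\delta)$ is therefore $o(1)\delta^4$. Hence $\mathcal D(q_\e)\to-\int_{|x|>1}|x|^{-4}dx=-\pi$, and there is no solution at $8\pi$ for $\e$ small.
\end{proof}

\section{The case $\rho\notin8\pi\N$. Proof of Theorem \ref{T2}}\label{s5}

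Existence is given by Theorem A, so only uniqueness remains. Let $g$ and $\wh g$ correspond to two solutions with the same $\rho$, labeled so that
\[
\vartheta:=\wh\kappa/\kappa\in(0,1].
\]
For any quantity $F$ we write $\delta F=F-\wh F$. By \eqref{nu}, both $\alpha$ and $\wh\alpha$ are comparable to $\mu$. Set
\[
X=1-\vartheta+\max_\theta|\delta\tau|\le3,\qquad H=\max_{j,\theta}|\delta h_j|,\qquad H'=H+\omega^{1/2}X .
\]
We first show that $X$ controls the other differences.

\begin{lem}\label{Ldiff}
We have $H\le C\omega^{1/2}X$. The solutions of Lemma \ref{Lv} satisfy $v/\wh v=\exp\big(O(\omega^{1/3}X)\big)$ on $(0,L]$. If $X=0$, then $V=\wh V$.
\end{lem}

\begin{proof}
\underline{Estimate of $\delta V$ and $\delta\nu_j$.} The functions $g$ and $\wh g$ have the same boundary values. So by \eqref{Vb}, on side $j$,
\begin{equation}\label{dV}
\Re\delta V=\tfrac14(h_j+\wh h_j)\,\delta h_j+O(\kappa^2X).
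\end{equation}
By \eqref{nu} and the maximum principle, $|\Re\delta V|\le C\mu H'$ in $\Sigma$. Also $|\Im\delta V_0|\le CH$ by \eqref{Vb}. The Fourier argument of Lemma \ref{LV} gives $|\delta V|\le C\mu H'$ for $d\ge1$. For $d\le1$, the gradient estimate for harmonic functions gives $|\delta V_w|\le C\mu H'/d$. Hence
\begin{equation}\label{dV2}
|\delta V|\le C\mu H'\big(1+\ln^+(1/d)\big).
\end{equation}
Taking the mean of \eqref{dV} and using \eqref{nu}, we get
\[
\Re\delta V_0=\tfrac14(\nu_j+\wh\nu_j)\,\delta\nu_j+O(a\mu H+\kappa^2X),\qquad j=1,2 .
\]
By \eqref{mass}, $\delta\nu_2=-\delta\nu_1$ and $\sum_j(\nu_j+\wh\nu_j)=4\mu$. Subtracting the two equations gives
\begin{equation}\label{dnu}
|\delta\nu_j|\le C(aH+\omega X).
\end{equation}

\underline{Estimate of $\delta(v'/v)$.} Let $p=v'/v$. Since $(v'\wh v-v\wh v')'=\delta V\,v\wh v$, we have
\[
\delta p(s)=\int_0^s\delta V(s')\,\frac{(v\wh v)(s')}{(v\wh v)(s)}\,ds' .
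\]
Note also that $v/\wh v=\exp\int_0^s\delta p$. By Lemma \ref{Lv}(i) and \eqref{dV2},
\begin{equation}\label{dp}
|\delta p|\le C\mu LH',\qquad\Big|\int_0^s\delta p\Big|\le C\mu L^2H',\qquad|\delta p(L-T)|\le CH' .
\end{equation}
For the last bound we used the exponential factor in Lemma \ref{Lv}(i) and $\beta,\wh\beta\ge3\mu/16$. The same estimates hold for $p_*=v_*'/v_*$.

\underline{Estimate of $\delta\ln g$ at depth $T$.} Differentiating \eqref{rep}, we find at $s=T$
\[
\partial_s\ln g=-2\Re p_*(L-T)+\Xi,\qquad
\Xi=\frac{2\Re\big[(\tau_j+\ov\chi)\,\chi\,\big(p(T)+p_*(L-T)\big)\big]}{1+2\Re(\tau_j\chi)+|\chi|^2}.
\]
Here $|p(T)|+|p_*(L-T)|\le C\mu$ by Lemma \ref{Lv}(iii), and $|\chi|,|\wh\chi|\le\omega$. From $|e^x-e^y|\le\max\{|e^x|,|e^y|\}|x-y|$ and \eqref{dp} we get $|\delta\chi|\le C\omega\mu L^2H'$. Hence
\[
|\delta\Xi|\le C\omega(\mu^2L^2H'+\mu X)\le CH' .
\]
So $\varphi=\delta\ln g$ satisfies $|\partial_s\varphi|\le CH'$ at $s=T$.

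\underline{Conclusion.} In the collar of side $j$, $\varphi$ vanishes at $s=0$. By \eqref{eqg}, \eqref{gb} and \eqref{abs},
\[
M:=\max|\Delta\varphi|\le C\omega\big(X+\max|\varphi|\big).
\]
Write $\varphi=\varphi_0+E$, where $\Delta E=\Delta\varphi$, $E=0$ at $s=0$ and $\partial_sE=0$ at $s=T$. The maximum principle gives $|E|\le Ms(2T-s)/2$ and $|\varphi_0|\le CH's$. Thus $M\le C\omega(X+TH'+T^2M)$, and so $M\le C\omega(X+TH')$.

The $k$-th Fourier coefficient of $\partial_s\varphi_0$ at $s=0$ is the one at $s=T$ divided by $\cosh kT$. Since $\delta h_j=-\partial_s\varphi$ at $s=0$, it follows that
\[
|\delta h_j-\delta\nu_j|\le C\big(e^{-T}H'+TM\big)\le C\big(aH+\omega^{1/2}X\big).
\]
Together with \eqref{dnu}, this gives $H\le C(aH+\omega^{1/2}X)$. For $a_0$ small we conclude that $H\le C\omega^{1/2}X$. The other two statements follow from \eqref{dp}, \eqref{abs} and \eqref{dV2}.
\end{proof}

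\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Fix a height $\theta_0$. By \eqref{sig} and Lemma \ref{Ldiff},
\begin{equation}\label{ds}
\wh\sigma=\vartheta\sigma\big(1+O(\omega^{1/3}X)\big).
\end{equation}
By \eqref{fI}, $|\delta f_j|\le CH$. So \eqref{series} gives
\[
\delta A_j^0=O\big(\kappa^2(1-\vartheta+H)\big),\qquad\delta(B_j^0/\kappa)=O\big(H+\kappa^2(1-\vartheta)\big).
\]
We also have $|\delta\nu_j|\le H$ and $\kappa\le\omega|\sigma|$, and the two solutions have the same $\mu$. Therefore
\begin{equation}\label{dB}
\wh B_j=\vartheta B_j+O(\kappa\,\omega^{1/2}X),\qquad\wh\Lambda=\Lambda+O(\kappa|\sigma|\,\omega X).
\end{equation}

The first identity in \eqref{mono} reads
\[
\tau\Lambda=Z:=e^{-i\pi\nu_1}\big(\ov\sigma B_2-\sigma\ov{B_1}\big).
\]
By \eqref{ds} and \eqref{dB}, $\wh Z=\vartheta^2Z+O(\kappa|\sigma|\omega^{1/3}X)$. Hence
\[
(\wh\tau-\vartheta^2\tau)\Lambda=\wh Z-\vartheta^2Z+\wh\tau(\Lambda-\wh\Lambda)=O\big(\kappa|\sigma|\,\omega^{1/3}X\big).
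\]
We divide by $\Lambda$ and use \eqref{keyi} and \eqref{abs} to obtain
\begin{equation}\label{dt}
\wh\tau=\vartheta^2\tau+O(\omega^{1/4}X).
\end{equation}
Now \eqref{ts}, \eqref{ds} and \eqref{dt} give
\[
1=|\wh\tau|^2+|\wh\sigma|^2\le\vartheta^4|\tau|^2+\vartheta^2|\sigma|^2+C\omega^{1/4}X\le\vartheta^2+C\omega^{1/4}X .
\]
So $1-\vartheta^2\le C\omega^{1/4}X$, and \eqref{dt} then gives $|\delta\tau|\le C\omega^{1/4}X$. As $\theta_0$ is arbitrary, $X\le C\omega^{1/4}X$, and thus $X=0$.

By Lemma \ref{Ldiff}, $V=\wh V$. Since also $\tau=\wh\tau$, formula \eqref{rep} gives $g=\wh g$. This proves uniqueness. Estimate \eqref{main} and non-existence were obtained in Proposition \ref{key} and Section \ref{s4}.
\end{proof}

\appendix
\section{Some identities for the Liouville equation}

Let $g$ be a smooth positive periodic solution of \eqref{eqg}. The equation is equivalent to $gg_{w\bar w}-|g_w|^2=\kappa^2$. The first lemma is Liouville's classical representation.

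\begin{lem}\label{A1}
The function $V=g_{ww}/g$ is holomorphic. There is a solution $Y:\Sigma\to\mathbb C^2$ of $Y''=VY$ with $|Y|^2=g$ and $\det(Y,Y')=\kappa$. With $U=Y/\sqrt g$,
\begin{equation}\label{Yp}
Y'=\frac{g_w}{\sqrt g}\,U+\frac\kappa{\sqrt g}\,JU,\qquad
\partial_\theta U=\frac{ig_t}{2g}\,U+\frac{i\kappa}g\,JU .
\end{equation}
Moreover, $U(w+2\pi i)=\mathcal MU(w)$ for a constant matrix $\mathcal M\in SU(2)$.
\end{lem}

\begin{proof}
We have $g^2V_{\bar w}=\partial_w(gg_{w\bar w}-|g_w|^2)=0$. At a point $w_0$ prescribe $Y=(\sqrt g,0)$ and $Y'=(g_w,\kappa)/\sqrt g$. The Wronskian is then constant and equal to $\kappa$.

Both $G=g$ and $G=|Y|^2$ are real solutions of $G_{ww}=VG$. For such a function, the vector $(G,G_w,G_{\bar w},G_{w\bar w})$ solves a linear system of ordinary differential equations along any path. The two vectors agree at $w_0$, so $|Y|^2=g$.

The components of $Y'$ along $U$ and $JU$ are $Y'\cdot\ov U=g_w/\sqrt g$ and $\det(U,Y')=\kappa/\sqrt g$. This gives the first formula in \eqref{Yp}. The second follows from $\partial_\theta Y=iY'$.

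Since $V$ is periodic, $Y(w+2\pi i)=\mathcal MY(w)$ for a constant matrix $\mathcal M$. By \eqref{Yp}, $\mathcal M$ maps the basis $U,JU$ at $w$ to the basis $U,JU$ at $w+2\pi i$. So $\mathcal M\in SU(2)$.
\end{proof}

\begin{lem}\label{A2}
Let $w_1=i\theta_0$ and $w_2=-L+i\theta_0$, and write $U(w_j+2\pi i)=A_jU(w_j)+B_jJU(w_j)$. With $\tau,\sigma$ evaluated at $\theta_0$,
\begin{equation}\label{mono}
\tau(A_2-A_1)=\ov\sigma B_2-\sigma\ov{B_1},\qquad\sigma(A_2-\ov{A_1})=\tau B_1-\ov\tau B_2 .
\end{equation}
Moreover, $(A_1,B_1)=e^{i\pi\nu_1}(A_1^0,B_1^0)$ and $(A_2,B_2)=e^{-i\pi\nu_2}(A_2^0,B_2^0)$, where
\begin{equation}\label{series}
A_j^0=1+\sum_{n\ge2\text{ even}}\kappa^nS_n[f],\qquad B_j^0=\sum_{n\text{ odd}}\kappa^nS_n[f].
\end{equation}
Here $f=f_1$ for $j=1$ and $f=r\ov{f_2}$ for $j=2$, with $f_j$ as in \eqref{fI}. The coefficients satisfy $S_1[f]=i\int_{\theta_0}^{\theta_0+2\pi}f$, $|S_n[f]|\le C^n/n!$ and $|S_n[f]-S_n[\wh f]|\le C^n\max|f-\wh f|/(n-1)!$.
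\end{lem}

\begin{proof}
Let $N(w)\in SU(2)$ have columns $U(w)$ and $JU(w)$. Set $\mathcal M_j=N(w_j)^{-1}\mathcal MN(w_j)$ and $\mathcal S=N(w_1)^{-1}N(w_2)$. Then
\[
\mathcal M_j=\begin{pmatrix}A_j&-\ov{B_j}\\B_j&\ov{A_j}\end{pmatrix},\qquad
\mathcal S=\begin{pmatrix}\tau&-\ov\sigma\\\sigma&\ov\tau\end{pmatrix},\qquad\mathcal M_1\mathcal S=\mathcal S\mathcal M_2 .
\]
The first column of the last identity is \eqref{mono}.

On side $j$ put $\Theta=\int_{\theta_0}^\theta g_t/(2g)$ and write $U=e^{i\Theta}\big(A\,U(w_j)+B\,JU(w_j)\big)$. Then $e^{-2i\Theta}/g=f$. Also $\Theta(\theta_0+2\pi)$ equals $\pi\nu_1$ for $j=1$ and $-\pi\nu_2$ for $j=2$. By \eqref{Yp},
\[
A'=-i\kappa f\,\ov B,\qquad B'=i\kappa f\,\ov A,\qquad(A,B)(\theta_0)=(1,0).
\]
Picard iteration gives \eqref{series}, where $S_n[f]$ is a constant of modulus one times an $n$-fold iterated integral of $f$ and $\ov f$. The bounds follow from $|f|\le C$.
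\end{proof}

\end{document}
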